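# Upper and lower limits on Υ(1S) production in ep process near threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exclusive Υ(1S) rate at EicC has been estimated by extrapolating collider data or by keeping the lowest moment of the gluon generalized parton distribution. Neither method has a controlled error at the skewness $0.19<\xi<0.5$ that supplies nearly all of the rate. We bound the complete leading-order amplitude from above and below in terms of the gluon gravitational form factors, including all moments and the imaginary part. The bounds hold at every skewness for every gluon double distribution that meets two shape conditions. The standard double-distribution ansatz meets these conditions, and leading-order singlet evolution preserves them. With lattice form factors and $\alpha_s=0.2$, the electro-production cross section at $\sqrt s=16.75$ GeV lies between 8 and 47 fb. A standard ansatz gives 19–22 fb, against the earlier estimate of 48–85 fb. At $W=12$–13 GeV the pomeron extrapolation exceeds our upper limit by a factor of four to six.

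## I. Introduction

Exclusive heavy quarkonium production probes the gluons that carry a large fraction of the proton momentum. The J/Ψ has been measured down to threshold [1]. The Υ(1S) is better suited to perturbative QCD, but it has no data in this region. The Electron-ion collider in China (EicC) is intended to supply them [2], so its rate needs a prediction with a known error.

Xu, Xie, Wang and Chen [3] fitted a photon-gluon fusion model and a pomeron model to high-energy Υ data. They obtained 48 and 85 fb for $ep\to ep\Upsilon$ at $\sqrt s=16.75$ GeV. The difference between two models does not measure the error of such an extrapolation. Wang and Chen [4] recently found two nearly equally good fits to the collider data that differ by 52 orders of magnitude at a photon-proton energy $W=11$ GeV.

QCD factorization avoids the extrapolation by expressing the amplitude through the gluon generalized parton distribution (GPD) [5,6]. Guo, Ji and Liu [6] kept the lowest moment of the GPD, which is a combination of gravitational form factors, and predicted the Υ cross section near threshold. Ref. [7] did so with form factors from a spectator model.

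The moment expansion is only asymptotic, and it misses the imaginary part [8]. It has been tested in particular GPD models [8,9]. Guo, Yuan and Zhao [10] extended it to next-to-leading order, estimated a truncation error of about 30% for $\xi\gtrsim0.5$, and discarded data at smaller $\xi$. About 98% of the EicC rate comes from $\xi<0.5$.

In this paper we replace the truncation by inequalities valid at all $\xi$. To our knowledge such inequalities have not been given before. They are derived in Sec. II and applied to J/Ψ and Υ(1S) photo-production in Secs. III and IV. Section V gives the EicC rate, and Sec. VI discusses the remaining uncertainties. All numbers follow from closed formulas and one seven-point quadrature.

## II. Photo-production of heavy quarkonia

### A. Amplitude

Let $M$ and $m$ be the meson and proton masses, and $\Gamma_{ee}$ the leptonic width of the meson. At leading order in $\alpha_s$, the quark velocity and $1/M$, the cross section is [5,6,10]

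$$
\frac{d\sigma}{dt}=\frac{4\pi\Gamma_{ee}\alpha_s^2}{3\alpha_{\rm em}M(W^2-m^2)^2}\left[(1-\xi^2)\Big|\mathcal H-\frac{\xi^2\mathcal E}{1-\xi^2}\Big|^2+\frac{t_0-t}{4m^2}|\mathcal E|^2\right], \tag{1}
$$

where

$$
\mathcal H=\int_{-1}^1\frac{dx\,H_g(x,\xi,t)}{(\xi-i0)^2-x^2},\qquad
\xi=\frac{M^2}{2(W^2-m^2)-M^2},\qquad t_0=-\frac{4m^2\xi^2}{1-\xi^2}.
$$

The function $\mathcal E$ is obtained from $E_g$ in the same way, and $t\le t_0$.

We write $H_g$ as a double distribution plus a D-term [11,12]:

$$
H_g=\int_{|\beta|+|\alpha|\le1}d\beta\,d\alpha\;\delta(x-\beta-\xi\alpha)\,f(\beta,\alpha;t)+\text{D-term}.
$$

The function $f$ is even in $\beta$ and in $\alpha$. Its integral over $\beta>0$ is the gluon gravitational form factor $A(t)$.

As in the leading conformal approximation of Ref. [10], we give the D-term the shape $(1-x^2/\xi^2)^2$ on $|x|<\xi$ and keep only the opposite D-term in $E_g$. Its strength is $D(t)=4C_g(t)\le0$. Then

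$$
\mathcal H=\frac{2A}{\xi^2}R+\frac52D,\qquad \mathcal E=-\frac52D,
$$

where $R$ contains all the dependence on the shape of $f$.

To find $R$, split $1/(\xi^2-x^2)$ into partial fractions and use the symmetries of $f$. The double-distribution part of $\mathcal H$ becomes

$$
\frac1\xi\int_{\beta>0}d\beta\,d\alpha\,f\left[\frac1{\xi(1-\alpha)-\beta-i0}+\frac1{\xi(1-\alpha)+\beta}\right],
$$

so that

$$
R=\frac1A\int_{\beta>0}d\beta\,d\alpha\;\frac{f(\beta,\alpha)}{1-\alpha}\;\frac{\xi^2}{\xi^2-\beta^2/(1-\alpha)^2-i0}. \tag{2}
$$

This is the known dispersion relation [13] in double-distribution variables. Equation (1) now reads

$$
\frac{d\sigma}{dt}=\frac{64\pi\Gamma_{ee}\alpha_s^2}{3\alpha_{\rm em}M^5}\frac{1-\xi}{\xi^2(1+\xi)}A^2\left[|R-\epsilon|^2+\xi^2\Big(\frac t{t_0}-1\Big)\epsilon^2\right],\qquad \epsilon=\frac{5t_0D}{16m^2A}. \tag{3}
$$

The lowest Mellin moment corresponds to $R=1$, and the lowest conformal moment to $R=5/4$.

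### B. Shape conditions

Positivity of $f$ does not bound $R$, because a narrow peak in $\beta/(1-\alpha)$ makes Eq. (2) arbitrarily large. We impose two conditions at each $t$.

**(S1)** For $\beta>0$, $f$ is a non-negative superposition of the elements

$$
e_{c,\alpha'}(\beta,\alpha)=\frac3c\Big(1-\frac\beta c\Big)_+^2\delta(\alpha-\alpha'),\qquad 0\le c\le1-|\alpha'|. \tag{4}
$$

Here $(y)_+=\max(y,0)$, and $c=0$ means concentration at $\beta=0$. By Taylor's formula with integral remainder, (S1) says that $f$ is non-negative, non-increasing and convex in $\beta$, with $\partial_\beta^2f$ non-increasing. Such functions are called multiply monotone [14].

**(S2)** The profile $h(\alpha)=\int_0^1d\beta\,f$ is no wider than the asymptotic profile $h_{\rm as}=\frac{15}{16}(1-\alpha^2)^2$. Precisely, for every convex function $\varphi$,

$$
\int h\,\varphi\,d\alpha\le A\int h_{\rm as}\,\varphi\,d\alpha .
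$$

These conditions are assumptions about the proton. They fix neither the forward gluon distribution nor the profile, and they do not require the $t$ dependence to factorize.

Radyushkin's ansatz [11] satisfies both. Take $xg\propto x^{-\lambda}(1-x)^n$ with $0\le\lambda<1$, an integer profile exponent $b\ge2$, and an integer $n\ge2b+1$. Then

$$
f\propto\beta^{-\lambda}(1-\beta)^{n-2b-1}(1-\beta-\alpha)^b(1-\beta+\alpha)^b. \tag{5}
$$

Inside the support, every factor has $\beta$ derivatives of alternating sign, and so does the product. At the edge, $f$ and $\partial_\beta f$ vanish and $\partial_\beta^2f$ can only jump downward. This gives (S1).

For (S2), write $\alpha=(1-\beta)U$, where $U$ has density proportional to $(1-U^2)^b$. Then $|\alpha|$ is stochastically smaller than under $h_{\rm as}$. The even part of a convex function does not decrease with $|\alpha|$, so (S2) follows.

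### C. Limits on the amplitude

Define

$$
\begin{aligned}
r(v)&=3\int_0^1dy\,\frac{(1-y)^2v^2}{v^2-y^2-i0}\\
&=\frac{3v}2\left[(1+v)^2\ln\Big(1+\frac1v\Big)-(1-v)^2\ln\Big|1-\frac1v\Big|-2v+i\pi(1-v)_+^2\right].
\end{aligned} \tag{6}
$$

Set $L(\xi)=1$ if ${\rm Re}\,r(\xi)\ge1$, which includes all $\xi\ge0.45$. Otherwise set $L(\xi)={\rm Im}\,r(\xi)/|r(\xi)-1|$.

**If $f$ satisfies (S1) and (S2), then for all $0<\xi<1$ and $0\le\epsilon\le1$,**

$$
(1-\epsilon)\,L(\xi)\le|R-\epsilon|\le1.675. \tag{7}
$$

The derivation has three steps.

*Step 1: reduction to one curve.* In Eq. (2), the element $e_{c,\alpha}$ contributes $r(v)/(1-\alpha)$ with $v=\xi(1-\alpha)/c$. The support condition in Eq. (4) gives $v\ge\xi$. All weights are non-negative, so

$$
R=\kappa\,\zeta,\qquad \kappa=\frac1A\int\frac{h(\alpha)\,d\alpha}{1-\alpha}, \tag{8}
$$

where $\zeta$ lies in the closed convex hull of $\{r(v):v\ge\xi\}$.

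Since $h$ is even, $1/(1-\alpha)$ can be replaced by the convex function $1/(1-\alpha^2)\ge1$. Condition (S2) then gives

$$
1\le\kappa\le\frac{15}{16}\int_{-1}^1(1-\alpha^2)\,d\alpha=\frac54 .
$$

*Step 2: the lower limit.* Let $\theta(v)=\arg[r(v)-1]$. We show that $\theta$ does not increase with $v$.

Put $p(y)=3y^2(1-y)_+^2$, so that $r-1=\int_0^\infty dy\,p(y)/(v^2-y^2-i0)$. For $v\ge1$ this is positive, and $\theta=0$.

For $v<1$ the imaginary part is $\pi p(v)/(2v)$. In the real part, substitute $y=sv$ below the pole and $y=v/s$ above it. This gives

$$
\cot\theta(v)=\frac2\pi\int_0^1\frac{ds}{1-s^2}\left[s^2\Big(\frac{1-sv}{1-v}\Big)^2-\frac1{s^2}\Big(\frac{(1-v/s)_+}{1-v}\Big)^2\right]. \tag{9}
$$

At fixed $s<1$, the first term in the bracket increases with $v$ and the subtracted term does not. Hence $\cot\theta$ increases with $v$.

It follows that $\zeta-1$ lies in the convex sector $0\le\arg\le\theta(\xi)<\pi$. Therefore

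$$
R-\epsilon=(\kappa-\epsilon)+\kappa(\zeta-1)
$$

lies in the same sector with its apex moved to $\kappa-\epsilon\ge1-\epsilon$. The distance from the origin to this sector is $\kappa-\epsilon$ if $\theta(\xi)\le\pi/2$, and $(\kappa-\epsilon)\sin\theta(\xi)$ otherwise. This is the lower limit in Eq. (7).

*Step 3: the upper limit.* We need the maximum of the elementary function $|r(v)|$. Equation (6) gives $|r|<1.25$ outside $0.4\le v\le0.9$, and the following values inside.

| $v$ | 0.4 | 0.5 | 0.6 | 0.65 | 0.7 | 0.75 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|---|---|
| $\lvert r\rvert$ | 1.132 | 1.251 | 1.318 | 1.333 | 1.336 | 1.327 | 1.308 | 1.242 |

On this interval

$$
r''=(6+9v)\ln(1+v)+(6-9v)\ln(1-v)-12\ln v-18+3\pi i(3v-2)
$$

has modulus below 10. Linear interpolation of $r$ therefore errs by less than 0.013 over a step of 0.1, and by less than 0.0032 over a step of 0.05. Thus $|r|\le1.34$ everywhere.

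We also need $|r-1|$. The weight $(1-y)_+^2$ is a positive mixture of step functions $\Theta(c-y)$, each of which contributes $\frac v2\ln|(v+c)/(v-c)|>0$ to the real part. So ${\rm Re}\,r>0$. Together with $0\le{\rm Im}\,r\le2\pi/9$, this gives $|r-1|<1.22$.

Both bounds pass to the convex hull. By convexity in $\epsilon$,

$$
|R-\epsilon|=\kappa\,|\zeta-\epsilon/\kappa|\le\kappa\max(|\zeta|,|\zeta-1|)\le\tfrac54\times1.34 ,
$$

which completes the derivation.

The lower limit cannot be improved for the $\xi$ used below: a mixture of $e_{0,0}$ and $e_{1,0}$ attains it. We do not claim that the upper limit is optimal.

For $\xi\ge0.45$, Eq. (7) places $|R|$ between $-20\%$ and $+34\%$ of the conformal value $5/4$. At leading order and under (S1) and (S2), this turns the 30% estimate of Ref. [10] into a bound. It also covers the region discarded there. At $\xi=0.25$, for example, the range is $-35\%$ to $+34\%$.

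### D. Scale evolution

The conditions would be of little use if evolution destroyed them. Let $f_q$ be the quark singlet double distribution, and define $f_Q(\beta,\alpha)=\int_\beta^1d\beta'f_q(\beta',\alpha)$ for $\beta>0$. Its integral is the quark form factor $A_q$.

**If $f_g=f$ and $f_Q$ satisfy (S1) and (S2) at one scale, they satisfy them at all higher scales under leading-order evolution.**

Let $z=1-a_1-a_2$, and let $T_{a_1a_2}$ move weight from $(\beta,\alpha)$ to $(z\beta,\;z\alpha+a_1-a_2)$. The one-loop light-ray equations [15] take the form

$$
\frac{\partial f_i}{\partial\ln\mu^2}=\frac{\alpha_s}{2\pi}\left[\sum_j\int_{a_1,a_2,z\ge0}da_1da_2\;w_{ij}\,T_{a_1a_2}f_j-V_if_i\right], \tag{10}
$$

with

$$
\begin{aligned}
w_{gg}&=N_c\,[S+4z+12a_1a_2],& w_{gQ}&=C_F\,[\delta(a_1)\delta(a_2)+2z],\\
w_{Qg}&=n_f\,[z+4a_1a_2],& w_{QQ}&=C_F\,[S+z],
\end{aligned}
$$

and $S=\delta(a_2)(1-a_1)^2/a_1+(1\leftrightarrow2)$. The virtual terms $V_i$ are constants that cancel the divergence of $S$. Using $f_Q$ removes the explicit factors of the light-ray separation from the mixing kernels, and all four $w_{ij}$ are non-negative.

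Cut off $S$ at small $a_1$ and $a_2$, and remove the virtual terms by integrating factors. The solution is then a series of products of the $T$'s with non-negative coefficients. This step follows the usual proofs that evolution preserves positivity [16].

For (S1), note that

$$
T_{a_1a_2}\,e_{c,\alpha}=e_{zc,\;z\alpha+a_1-a_2},\qquad zc\le z(1-|\alpha|)\le1-|z\alpha+a_1-a_2| .
$$

Elements are mapped to elements. The set of their non-negative superpositions is closed, so (S1) survives removal of the cutoff.

For (S2), let $U_{ij}$ be the dual evolution acting on test functions of $\alpha$. It is built from the substitutions $\varphi(\alpha)\to\varphi(z\alpha+a_1-a_2)$ with non-negative coefficients, so it preserves convexity.

The profile $h_{\rm as}$ is the lowest conformal eigenfunction for both $f_g$ and $f_Q$. Hence $\int h_{\rm as}U_{ij}\varphi=E_{ij}\int h_{\rm as}\varphi$, where $E_{ij}$ evolves the momentum fractions. For convex $\varphi$,

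$$
\int h_i(\mu)\,\varphi=\sum_j\int h_j(\mu_0)\,U_{ij}\varphi\le\sum_jE_{ij}A_j(\mu_0)\int h_{\rm as}\varphi=A_i(\mu)\int h_{\rm as}\varphi .
$$

This is (S2) at the scale $\mu$.

## III. Photo-production of J/Ψ

We take the form factors at $\mu=m_c$ from the lattice calculation of Ref. [17], in the lattice-only fit of Ref. [10]:

- $A_g$ and $A_q$ are dipoles with masses 1.23 and 1.50 GeV.
- $C_g$ and $C_q$ are tripoles with masses 0.83 and 1.18 GeV, and with $C_g(0)=-0.46$ and $C_q(0)=-0.27$.

We rescale the momentum fractions to the global-fit values quoted there, $A_g(0)=0.40$ and $A_q(0)=0.60$.

These inputs give $tD/(4m^2A)\le1/4$. The D-term is poorly known, so we allow anything from zero up to this envelope:

$$
0\le\epsilon\le\frac5{16}\frac{t_0}t. \tag{11}
$$

For $A=A(0)/(1-t/\Lambda^2)^2$, let $\sigma_0$ be the integral of Eq. (3) with $R=1$ and $\epsilon=0$. With $k=|t_0|/\Lambda^2$,

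$$
\sigma_0=\frac{64\pi\Gamma_{ee}\alpha_s^2}{9\alpha_{\rm em}M^5}\,\frac{1-\xi}{\xi^2(1+\xi)}\,\frac{A(0)^2\Lambda^2}{(1+k)^3}. \tag{12}
$$

By Eq. (11), the second term in the bracket of Eq. (3) is at most $25\xi^2/1024$, and $1.675^2+25/1024<2.831$. For the lower limit we drop this term and apply Jensen's inequality to the $t$ integral. Equation (7) then gives

$$
(1-\bar\epsilon)^2L(\xi)^2\,\sigma_0\le\sigma(\gamma p\to Vp)\le2.831\,\sigma_0 . \tag{13}
$$

Here $\bar\epsilon$ is the average of the envelope in Eq. (11) with weight $A^2$:

$$
\bar\epsilon=\frac{15}{16}k(1+k)^3\left[\ln\Big(1+\frac1k\Big)-\sum_{j=1}^3\frac1{j(1+k)^j}\right].
$$

For the J/Ψ we use $\Gamma_{ee}=5.53$ keV and $\alpha_s(m_c)=0.35$. At a photon energy of 10.8 GeV, $\xi=0.31$ and $\sigma_0=1.9$ nb, so Eq. (13) allows 1.2–5.5 nb.

GlueX finds about 1.2 nb, with a 20% normalization uncertainty [1]. The measurement is compatible with the interval but lies at its lower edge. This is only a rough check, because the neglected terms of order $t/M^2$ and $m^2/M^2$ are about nine times larger than for the Υ.

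## IV. Photo-production of Υ(1S)

We use $M=9.46$ GeV, $\Gamma_{ee}=1.34$ keV and, as in Refs. [3,6], $\alpha_s=0.2$. Leading-order evolution with four flavors from $\alpha_s=0.35$ gives

$$
A=\eta A_g+\tfrac47(1-\eta)(A_g+A_q),\qquad \eta=(0.2/0.35)^{56/75}=0.658,
$$

and the same relation for $D$. For $-t\le2$ GeV², the result is reproduced to 1% by

$$
A(t)=\frac{0.458}{(1-t/1.68\ {\rm GeV}^2)^2}.
$$

The ratio $tD/(4m^2A)$ equals 0.10, 0.20, 0.23 and 0.24 at $-t=0.13$, 0.5, 1 and 2 GeV², and it stays near 0.24 beyond. Equations (11)–(13) therefore apply again.

To locate a typical distribution within the limits, take Eq. (5) with $b=2$, $n=5$ and $\lambda=0$, normalized to $A(t)$. Then $H_g(x,x,t)/A=6(1-x)^2/(1+x)^3$, and Eq. (2) gives

$$
\begin{aligned}
R_B&=\frac\xi2\,[J(\xi)-J(-\xi)]+3\pi i\,\xi\frac{(1-\xi)^2}{(1+\xi)^3},\\
J(v)&=\frac{6(1+v)^2}{(1-v)^3}\ln\Big|\frac{1+v}{2v}\Big|-\frac{3(3+v)}{(1-v)^2}.
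\end{aligned} \tag{14}
$$

Table I lists the results. The pomeron curve of Ref. [3] lies above the upper limit at every tabulated energy. The excess is a factor of 5.8 at 11.9 GeV and 3.9 at 13.0 GeV.

**Table I.** Cross sections of $\gamma p\to\Upsilon p$ in pb. The benchmark range comes from Eq. (14) with $\epsilon$ between $\bar\epsilon$ and zero. The quadrature weights $\omega$ are used in Sec. V.

| $W$ (GeV) | $\xi$ | $L^2$ | $\bar\epsilon$ | $\sigma_0$ | Lower | Benchmark | Upper | Pomeron [3] | $10^3\omega$ |
|---|---|---|---|---|---|---|---|---|---|
| 11.86 | 0.471 | 1 | 0.182 | 0.119 | 0.079 | 0.18–0.23 | 0.34 | 1.95 | 5.83 |
| 12.99 | 0.364 | 0.937 | 0.157 | 0.457 | 0.30 | 0.65–0.81 | 1.29 | 5.03 | 2.18 |
| 14.02 | 0.296 | 0.795 | 0.136 | 1.06 | 0.63 | 1.37–1.66 | 3.00 | 8.40 | 3.40 |
| 14.99 | 0.250 | 0.659 | 0.118 | 1.93 | 0.99 | 2.23–2.63 | 5.46 | 11.8 | 1.37 |
| 15.89 | 0.216 | 0.548 | 0.104 | 3.05 | 1.34 | 3.14–3.64 | 8.65 | 15.0 | 2.24 |
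| 16.75 | 0.190 | 0.460 | 0.092 | 4.43 | 1.68 | 4.06–4.63 | 12.6 | 18.0 | 0.40 |

## V. Electro-production of Υ(1S)

We keep the cut $Q^2<Q^2_{\max}=1$ GeV² of Ref. [3], so the $Q^2$ dependence of the amplitude is a power correction. Integrating the equivalent photon flux [18] over $Q^2$ gives

$$
\sigma(ep\to ep\Upsilon)=\frac{\alpha_{\rm em}}\pi\int\frac{dy}y\left[\Big(1-y+\frac{y^2}2\Big)\ln\frac{(1-y)Q^2_{\max}}{m_e^2y^2}-(1-y)\right]\sigma_{\gamma p}(W), \tag{15}
$$

where $W^2=m^2+y(s-m^2)$. The flux is positive, so the limits in Eq. (13) can be integrated directly.

At $\sqrt s=16.75$ GeV we use Simpson's rule on $y=0.4,0.5,\dots,1$. At $y=1$ we replace $\ln(1-y)$ by $-4.84$, which makes the rule exact for this logarithm on the last panel. The node $y=0.4$ contributes less than 0.05 fb, and the other six nodes are the rows of Table I.

The sum $\sum\omega\,\sigma_{\gamma p}$ is 16.5 fb for $\sigma_0$. For the limits and the benchmark it gives

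$$
\boxed{\;8\ {\rm fb}\le\sigma(ep\to ep\Upsilon)\le47\ {\rm fb},\qquad \sigma_{\rm benchmark}=19\text{–}22\ {\rm fb}.\;} \tag{16}
$$

The same weights applied to the pomeron curve give 108 fb, somewhat above the 85 fb quoted in Ref. [3]. Our lower rate is therefore not caused by the treatment of the flux.

The region $W<13$ GeV matters most for studies of the form factors. There the limits are 0.8–3.4 fb, whereas the pomeron curve gives 17 fb.

Ref. [3] assumes 50 fb$^{-1}$ per year and an overall efficiency of 0.2, and expects 480–850 events. With the same assumptions, Eq. (16) gives 80–470 events, and about 200 for the benchmark. Only 8–34 events have $W<13$ GeV.

## VI. Discussions and summary

Equation (16) bounds the dependence on the GPD shape at leading order and for fixed form factors. It is wider than the spread of the two models in Ref. [3], but it covers every distribution satisfying (S1) and (S2). The following effects lie outside it.

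*Shape conditions.* A Regge factor can spoil monotonicity at small $\beta$ and large $|t|$. Suppose $f=f_+-f_-$, where both parts satisfy the conditions and $f_-$ carries the weight $\delta A$. Then $R=R_++\delta(R_+-R_-)$. Step 3 gives $|R_+-R_-|<2$, so the limits in Eq. (7) move by less than $2\delta$.

*The GPD $E_g$.* We neglected its double-distribution part. A contribution to $\mathcal E$ as large as 20% of the maximal $\mathcal H$ would raise the upper limit by about 5%.

*Form factors.* Keeping the lattice values $A_g(0)=0.48$ and $A_q(0)=0.53$ would raise the cross sections by about 25%. About 15% of $\sigma_0$ in the $ep$ rate comes from $-t>2$ GeV², beyond the lattice data.

*Higher orders.* The cross section scales as $\alpha_s^2$. The one-loop coefficients of the lowest conformal moment [10], combined with the correction to $\Gamma_{ee}$, suggest a change of about $-15\%$. Replacing $M^2$ by $M^2-t$ in $\xi$ lowers $\sigma_0$ by about 7% at 15 GeV and 20% at 11.9 GeV. These are estimates rather than bounds, and relativistic corrections [19] are not included.

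These effects can move the total upper limit across 48 fb, so we do not regard that value as excluded. They are much smaller than the factor of four to six by which the pomeron curve exceeds the limit near threshold.

In summary, two shape conditions that are stable under evolution confine the leading-order quarkonium amplitude to an explicit range set by the gluon gravitational form factors. This gives the lowest-moment approximation an error bound at every skewness. For Υ(1S) at EicC the resulting cross section is 8–47 fb, with about 20 fb for a standard double distribution.

## References

[1] S. Adhikari et al. (GlueX), Phys. Rev. C **108**, 025201 (2023).

[2] D. P. Anderle et al., Front. Phys. **16**, 64701 (2021).

[3] Y. Xu, Y. Xie, R. Wang and X. Chen, Eur. Phys. J. C **80**, 283 (2020), arXiv:2002.05340.

[4] X.-Y. Wang and Y.-S. Chen, arXiv:2612.18499.

[5] D. Yu. Ivanov, A. Schäfer, L. Szymanowski and G. Krasnikov, Eur. Phys. J. C **34**, 297 (2004); erratum **75**, 75 (2015).

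[6] Y. Guo, X. Ji and Y. Liu, Phys. Rev. D **103**, 096010 (2021).

[7] A. Sain, B. Gurjar and C. Mondal, arXiv:2601.05840.

[8] Y. Guo, X. Ji and F. Yuan, Phys. Rev. D **109**, 014014 (2024).

[9] Y. Hatta, H. T. Klest, K. Passek-K. and J. Schoenleber, arXiv:2501.12343.

[10] Y. Guo, F. Yuan and W. Zhao, arXiv:2501.10532.

[11] A. V. Radyushkin, hep-ph/9805342; Phys. Lett. B **449**, 81 (1999).

[12] M. V. Polyakov and C. Weiss, Phys. Rev. D **60**, 114017 (1999).

[13] O. V. Teryaev, hep-ph/0510031; M. Diehl and D. Yu. Ivanov, Eur. Phys. J. C **52**, 919 (2007).

[14] R. E. Williamson, Duke Math. J. **23**, 189 (1956).

[15] I. I. Balitsky and V. M. Braun, Nucl. Phys. B **311**, 541 (1989); V. M. Braun, A. N. Manashov, S. Moch and M. Strohmaier, JHEP **02** (2019) 191.

[16] P. V. Pobylitsa, hep-ph/0204337.

[17] D. C. Hackett, D. A. Pefkou and P. E. Shanahan, Phys. Rev. Lett. **132**, 251904 (2024).

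[18] V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rep. **15**, 181 (1975).

[19] "Relativistic corrections to exclusive photoproduction of quarkonia near-threshold," arXiv:2506.18905.
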